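\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Serre's conditions for edge rings]{Serre's conditions and the Cohen--Macaulay property of edge rings}
\author{Claude}
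\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Serre's condition $(S_2)$ does not force the (toric) edge ring of a graph to be Cohen--Macaulay, and that no condition $(S_r)$ does. On the other hand, the two properties agree when they are required of all induced subgraphs, and we characterize the resulting graphs by an odd cycle condition on their blocks. We also show that the depth of an edge ring depends on the characteristic of the field.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The edge ring $\kk[G]$ of a graph $G$ is the algebra generated over a field $\kk$ by the monomials $x_ux_v$, where $uv$ runs over the edges of $G$. These rings form one of the basic families of toric rings, and a standing problem about them is to decide from the graph when $\kk[G]$ is Cohen--Macaulay. The main sufficient condition comes from normality. By a theorem of Ohsugi and Hibi~\cite{OH} and of Simis, Vasconcelos and Villarreal~\cite{SVV}, the edge ring of a connected graph is normal exactly when the graph satisfies the \emph{odd cycle condition}, that is, when any two vertex-disjoint odd cycles are joined by an edge. Such a ring is Cohen--Macaulay by Hochster's theorem~\cite{Ho}.

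Beyond the normal case, attention has centered on Serre's condition $(S_2)$, which every Cohen--Macaulay ring satisfies. Higashitani and Kimura~\cite{HK} give a necessary condition on $G$ for $(S_2)$, together with non-normal edge rings that have this property. Further families are due to Shibu Deepthi~\cite{SD} and, for triangular cacti of diameter four, to Dinu and Shibu Deepthi~\cite{DS}. These works lead to the question of whether $(S_2)$ already characterizes the Cohen--Macaulay edge rings. For general affine semigroup rings an additional homological condition is needed~\cite{TH}. We prove that the answer is negative for edge rings as well, and that it stays negative for each of the higher Serre conditions.

\begin{thm}\label{thm:serre}
For every $r\geq 2$, there is a connected planar graph $G_r$ on $4r+4$ vertices such that, over any field, $\kk[G_r]$ satisfies $(S_r)$ but not $(S_{r+1})$. In particular, $\kk[G_r]$ is not Cohen--Macaulay.
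\end{thm}

The answer changes if we ask, as one does for perfect graphs, that the property hold for all induced subgraphs. Given a block $B$ of $G$, let $B^{\circ}$ be obtained from $B$ by placing a loop at each vertex from which a non-bipartite part of $G$ hangs (see Definition~\ref{defn:looped}). A loop counts as an odd cycle.

\begin{thm}\label{thm:hereditary}
The following are equivalent for a connected graph $G$ and a field $\kk$.
\begin{itemize}
\item[(i)] $\kk[H]$ is Cohen--Macaulay for every connected induced subgraph $H$ of $G$.
\item[(ii)] $\kk[H]$ satisfies $(S_2)$ for every connected induced subgraph $H$ of $G$.
\item[(iii)] $B^{\circ}$ satisfies the odd cycle condition for every block $B$ of $G$.
\end{itemize}
\end{thm}

As a consequence, we determine all Cohen--Macaulay edge rings of graphs without a $K_{2,3}$-minor. This class contains the outerplanar graphs, and in particular every triangular cactus has a Cohen--Macaulay edge ring. We do not obtain a criterion for a single arbitrary graph.

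We finally consider how the Cohen--Macaulay property can fail. Hibi, Higashitani, Kimura and O'Keefe~\cite{HHKO} realize every depth between $7$ and the dimension, starting from graphs made of two triangles and paths between them. We place an arbitrary bipartite graph between two triangles and compute the depth exactly. The Betti numbers of edge rings are known to depend on the field, already for $K_{5,5}$~\cite{Ha}. Our formula shows that the depth, and hence the length of the minimal free resolution, does too.

\begin{thm}\label{thm:char}
For every integer $m\geq 2$, there is a connected graph $G$ such that $\depth \kk[G]=10$ if $\chr\kk$ is a prime dividing $m$, and $\depth\kk[G]=11$ otherwise.
\end{thm}

Section~\ref{section:prelim} collects notation and the known facts that we use. In Section~\ref{section:blocks} we glue graphs at cut vertices and prove Theorem~\ref{thm:hereditary}. Section~\ref{section:twins} studies the duplication of a vertex and contains the proof of Theorem~\ref{thm:serre}. The last section gives the depth formula and Theorem~\ref{thm:char}.

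%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section:prelim}

Graphs are finite and have no multiple edges. They have no loops unless we say otherwise, and a graph with a loop is non-bipartite. Two vertex-disjoint subgraphs are \emph{joined} if some edge has one end in each of them. For a graph $G=(V,E)$ and a subset $X\subseteq V$, we write $G[X]$ for the induced subgraph on $X$ and $G-X$ for $G[V\setminus X]$.

Let $G$ be a graph, possibly with loops. Its edge ring is
\begin{equation*}
\kk[G]:=\kk[x_ux_v\colon uv\in E]\subseteq \kk[x_v\colon v\in V],
\end{equation*}
where a loop at $v$ contributes $x_v^2$. We identify an edge with its monomial. The ring $\kk[G]$ is $\ZZ^V$-graded, and its graded ideals are the monomial ideals. We denote by $\mm$ the ideal generated by all edges, and depth is taken with respect to $\mm$. The dimension of $\kk[G]$ is $|V|$ minus the number of bipartite components of $G$, isolated vertices included. If $G$ is connected and non-bipartite, then its edges generate the group of all Laurent monomials of even degree.

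\begin{thm}[\cite{OH,SVV,Ho}]\label{thm:normal}
Let $G$ be a connected graph, possibly with loops. The normalization of $\kk[G]$ is Cohen--Macaulay, and it is generated as a $\kk[G]$-algebra by the monomials $\prod_{v\in V(C)\cup V(C')}x_v$, where $C$ and $C'$ are vertex-disjoint odd cycles that are not joined. In particular, $\kk[G]$ is Cohen--Macaulay whenever $G$ satisfies the odd cycle condition.
\end{thm}

A Noetherian ring $R$ satisfies $(S_r)$ if $\depth R_{\pp}\geq \min\{r,\hgt \pp\}$ for every prime $\pp$. A domain satisfying $(S_2)$ is the intersection of its localizations at the primes of height one. We need three further standard facts about $R=\kk[G]$, for which we refer to~\cite{BH}.

\begin{itemize}
\item[(F1)] The minimal primes of a monomial ideal are monomial. For a monomial prime $\pp$, there is a vector $y\in\RR^V$ such that $y_u+y_v\geq 0$ for every edge $uv$, with equality if and only if $x_ux_v\notin\pp$. The ring $R/\pp$ is the edge ring of the spanning subgraph formed by the edges with equality.
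\item[(F2)] We have $\dim R_{\pp}-\depth R_{\pp}\leq \dim R-\depth R$ for every prime $\pp$. Moreover, there is a monomial ideal $\fa$ such that $R_{\pp}$ fails to be Cohen--Macaulay if and only if $\fa\subseteq\pp$.
\item[(F3)] The degrees $b\in\ZZ^V$ with $H^i_{\mm}(R)_b\neq 0$ are bounded above in each coordinate.
\end{itemize}

Here (F1) is the correspondence between monomial primes and faces. For the other two, write $R=S/P$, where $S$ is the polynomial ring on the edges. Then (F2) follows from the Auslander--Buchsbaum formula, with $\fa$ the annihilator of $\bigoplus_{i>\hgt P}\Ext^i_S(R,S)$, and (F3) follows from graded local duality.

We next recall what is needed from simplicial complexes. The Stanley--Reisner ring of a complex $\D$ is denoted by $\kk[\D]$, and $\Ind(H)$ is the complex of independent sets of a graph $H$. Hochster's formula for local cohomology gives the following criterion.

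\begin{thm}[{\cite[Theorem 5.3.8]{BH}}]\label{thm:hochster}
We have $\depth\kk[\D]\geq d$ if and only if $\widetilde{H}_j(\lk_{\D}(\sigma);\kk)=0$ for every face $\sigma\in\D$ and every $j<d-|\sigma|-1$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.7]{Ba}, \cite{Jo}}]\label{thm:suspension}
Let $H$ be a bipartite graph with nonempty sides $A$ and $B$. Then $\Ind(H)$ is homotopy equivalent to the suspension of the complex
\begin{equation*}
\{S\subseteq A\colon \textrm{some vertex of $B$ has no neighbor in $S$}\}.
\end{equation*}
\end{thm}

As usual, the suspension of $\{\emptyset\}$ consists of two points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cut vertices and the odd cycle condition}\label{section:blocks}

In this section we prove Theorem~\ref{thm:hereditary}. Let $G$ be a connected graph, possibly with loops. By a \emph{block} of $G$ we mean a block of the graph obtained by deleting the loops, so bridges are blocks and loops are not. If $B$ is a block, then each component of $G-E(B)$ contains exactly one vertex of $B$. We call the component containing $v$ the \emph{branch} of $B$ at $v$. Every edge and every cycle of $G$ lies in $B$ or in one of its branches.

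\begin{defn}\label{defn:looped}
The graph $B^{\circ}$ is obtained from $B$ by adding a loop at each vertex whose branch is non-bipartite. We say that $G$ satisfies the \emph{block condition} if $B^{\circ}$ satisfies the odd cycle condition for every block $B$ of $G$.
\end{defn}

We begin with the familiar exchange along an alternating trail.

\begin{lem}\label{lem:interval}
Let $G$ be a graph, possibly with loops, let $v$ be a vertex, and set $t:=x_v^2$. If $f$ and $t^jf$ are monomials of $\kk[G]$ with $j\geq 1$, then $t^if\in\kk[G]$ for all $0\leq i\leq j$.
\end{lem}
\begin{proof}
By induction it suffices to treat $i=1$. Write $f$ as a product of blue edges and $t^jf$ as a product of red edges, with repetitions allowed, and regard each edge as two half-edges. At every vertex, pair the blue half-edges with distinct red ones. Exactly $2j$ half-edges remain unpaired, and they are all red and incident with $v$.

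Start at one of them, and alternately cross an edge and pass to the paired half-edge. This trail alternates in color and ends at another unpaired half-edge. Hence the product of its red edges is $t$ times the product of its blue edges. Replacing the latter by the former in the factorization of $f$ gives a factorization of $tf$.
\end{proof}

We write $G^v$ for the graph $G$ with a loop added at $v$, if there is not one already. The next proposition says that, for our purposes, a non-bipartite graph attached at a cut vertex can be replaced by a loop. The gluing in it is related to the toric fiber products of codimension one studied in~\cite{EKS}.

\begin{prop}\label{prop:gluing}
Let $G_1$ and $G_2$ be connected graphs, possibly with loops, having exactly one common vertex $v$. Suppose that $\kk[G_1]$ and $\kk[G_2]$ are Cohen--Macaulay. If both graphs are non-bipartite, suppose also that $\kk[G_1^v]$ and $\kk[G_2^v]$ are Cohen--Macaulay. Then $\kk[G_1\cup G_2]$ is Cohen--Macaulay.
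\end{prop}
\begin{proof}
Set $t:=x_v^2$, $R:=\kk[G_1\cup G_2]$, $R_i:=\kk[G_i]$ and $I_i:=R_i\cap tR_i$, so that $I_i$ is a monomial ideal of $R_i$. We claim that the sequence of $R_1\otimes_{\kk}R_2$-modules
\begin{equation}\label{eq:gluing}
0\to I_1\otimes_{\kk} I_2\xrightarrow{\ \delta\ } R_1\otimes_{\kk} R_2\to R\to 0
\end{equation}
is exact, where the last map is multiplication and $\delta(f\otimes g):=f\otimes t^{-1}g-t^{-1}f\otimes g$.

The map $\delta$ is multiplication by a nonzero element of a Laurent polynomial ring, so it is injective, and its image lies in the kernel of the last map. That kernel is spanned by the differences $f'\otimes g'-f\otimes g$ of tensors of monomials with $f'g'=fg$. Since $v$ is the only common vertex and all four monomials have even degree, we have $f'=t^jf$ and $g'=t^{-j}g$ for some integer $j$, which we may take to be positive. By Lemma~\ref{lem:interval}, we have $t^if\in R_1$ and $t^{-i}g\in R_2$ for $0\leq i\leq j$. Therefore
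\begin{equation*}
f'\otimes g'-f\otimes g=\sum_{i=0}^{j-1}\delta(t^{i+1}f\otimes t^{-i}g),
\end{equation*}
which proves the claim.

If some $G_i$ is bipartite, then every monomial of $R_i$ has the same degree on the two sides of $G_i$, so $I_i=0$. In this case $R\cong R_1\otimes_{\kk}R_2$ is Cohen--Macaulay.

Assume now that both graphs are non-bipartite, and put $n_i:=|V(G_i)|$. The rings $R_i$ and $R_i[t]=\kk[G_i^v]$ are Cohen--Macaulay domains of dimension $n_i$. The natural map $R_i\to R_i[t]/tR_i[t]$ is onto. A monomial $f\in R_i$ lies in its kernel exactly when $t^{-j}f\in R_i$ for some $j\geq 1$, and by Lemma~\ref{lem:interval} this means that $f\in I_i$. Thus $R_i/I_i$ is Cohen--Macaulay of dimension $n_i-1$. It follows that $I_i$ is nonzero and has depth $n_i$. The first two modules in \eqref{eq:gluing} then have depth $n_1+n_2$, and so $\depth R\geq n_1+n_2-1=\dim R$.
\end{proof}

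\begin{prop}\label{prop:block-cm}
If a connected graph $G$, possibly with loops, satisfies the block condition, then $\kk[G]$ is Cohen--Macaulay.
\end{prop}
\begin{proof}
We use induction on the number of blocks. If $G$ has a single block $B$, then $G=B^{\circ}$ and Theorem~\ref{thm:normal} applies. Otherwise we write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected, share only a cut vertex $v$, and have fewer blocks than $G$. A loop at $v$, if there is one, is assigned to $G_1$.

For a block $B$ of $G_i$, forming $B^{\circ}$ inside $G_i$ instead of $G$ can only remove loops, and this preserves the odd cycle condition. So $G_1$ and $G_2$ satisfy the block condition. If both are non-bipartite, then the branch of $B$ containing $v$ is non-bipartite in $G$ as well as in $G_i^v$, and the other branches are the same in both graphs. Hence $G_1^v$ and $G_2^v$ satisfy the block condition too. The claim now follows from the induction hypothesis and Proposition~\ref{prop:gluing}.
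\end{proof}

From here on, all graphs are without loops. We next restate the block condition in a form that passes to induced subgraphs.

\begin{lem}\label{lem:restate}
A connected graph $G$ fails the block condition if and only if it has two vertex-disjoint, connected, non-bipartite subgraphs $Z_1$ and $Z_2$ that are not joined and that meet a common block.
\end{lem}
\begin{proof}
Suppose that $D_1$ and $D_2$ are disjoint odd cycles of $B^{\circ}$ that are not joined. Let $Z_i:=D_i$ if $D_i$ is not a loop, and let $Z_i$ be the branch of $B$ at $v$ if $D_i$ is the loop at $v$. Then $Z_i$ meets only the branches at the vertices of $D_i$, so no branch meets both $Z_1$ and $Z_2$. Hence they are disjoint, and an edge between them would lie in $B$ and join $D_1$ to $D_2$.

Conversely, let $Z_1$ and $Z_2$ be as stated and let both meet $B$. Choose an odd cycle $C_i$ in $Z_i$. If $C_i$ lies in $B$, put $D_i:=C_i$. Otherwise $C_i$ lies in the branch at some vertex $v$ of $B$. Since $Z_i$ is connected and meets $B$, it contains $v$, and we let $D_i$ be the loop of $B^{\circ}$ at $v$. In both cases $V(D_i)\subseteq V(Z_i)$, so $D_1$ and $D_2$ violate the odd cycle condition.
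\end{proof}

The following obstruction is close to the necessary condition of Higashitani and Kimura~\cite{HK}. Two odd cycles linked by two paths also appear as an obstruction in~\cite{HKO}. We include a direct proof.

\begin{lem}\label{lem:obstruction}
Let $G$ be a connected graph, and let $X$ be a set of at least two vertices. Suppose that $G-X$ has two non-bipartite components $Y_1$ and $Y_2$ such that every vertex of $X$ has a neighbor in each of them, and that every other component of $G-X$ has only one neighbor in $X$. Then $\kk[G]$ does not satisfy $(S_2)$.
\end{lem}
\begin{proof}
Let $L$ be obtained from $R:=\kk[G]$ by inverting the edges of $Y_1$ and $Y_2$. Then $L$ contains all Laurent monomials of even degree in the variables of $Y_i$, for $i=1,2$. Choose $a_i\in V(Y_i)$ and put $z:=x_{a_1}x_{a_2}$, which lies in the fraction field of $R$. A monomial of $L$ involving only the variables of $Y_1\cup Y_2$ has even degree on $Y_1$, so $z\notin L$.

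Assume that $R$, and therefore $L$, satisfies $(S_2)$. Then the nonzero monomial ideal $\{f\in L\colon fz\in L\}$ is contained in a prime of height one. The contraction $\pp$ of this prime to $R$ has height one and contains a monomial, so it is a monomial prime by (F1). It contains no edge of $Y_1\cup Y_2$. On the other hand, if $v\in X$ has the neighbors $c_1\in V(Y_1)$ and $c_2\in V(Y_2)$, then
\begin{equation*}
(x_vx_{c_1})z=(x_vx_{c_2})(x_{a_1}x_{c_1})(x_{a_2}x_{c_2}^{-1})\in L,
\end{equation*}
so that $x_vx_{c_1}\in\pp$.

Let $y$ be the vector given by (F1), and let $G_0$ be the spanning subgraph formed by the edges $uv$ with $y_u+y_v=0$. The vector $y$ vanishes on every non-bipartite component of $G_0$. In particular it vanishes on $Y_1\cup Y_2$, and hence $y_v>0$ for all $v\in X$. So the vertices of $X$ lie in bipartite components of $G_0$, and no edge of $G_0$ goes from $X$ to $X\cup V(Y_1)\cup V(Y_2)$. By the assumption on the other components of $G-X$, distinct vertices of $X$ lie in distinct components of $G_0$. It follows that $\dim R/\pp\leq |V(G)|-2$, which contradicts $\hgt\pp=1$.
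\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:hereditary}}]
Clearly (i) implies (ii). Every block of a subgraph of $G$ lies in a block of $G$. So, by Lemma~\ref{lem:restate}, the block condition passes to connected induced subgraphs, and (iii) implies (i) by Proposition~\ref{prop:block-cm}.

Suppose that (iii) fails, and take $Z_1$ and $Z_2$ as in Lemma~\ref{lem:restate}. As they are not joined, there is an inclusion-minimal set $X$ of vertices outside $Z_1\cup Z_2$ that separates them. They meet a common block, and a block stays connected after the removal of one vertex, so $|X|\geq 2$. Let $Y_i$ be the component of $G-X$ containing $Z_i$. By minimality, every vertex of $X$ has a neighbor in $Y_1$ and in $Y_2$. Lemma~\ref{lem:obstruction} now applies to the connected induced subgraph on $X\cup V(Y_1)\cup V(Y_2)$, and so (ii) fails.
\end{proof}

For graphs without a $K_{2,3}$-minor, the passage to an induced subgraph is unnecessary.

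\begin{cor}\label{cor:outerplanar}
If a connected graph $G$ has no $K_{2,3}$-minor, then $\kk[G]$ is Cohen--Macaulay if and only if it satisfies $(S_2)$, if and only if $G$ satisfies the block condition.
\end{cor}
\begin{proof}
In view of Proposition~\ref{prop:block-cm}, we only need to show that $(S_2)$ fails when the block condition does. Take $X$, $Y_1$ and $Y_2$ as in the preceding proof. If a third component of $G-X$ had two neighbors in $X$, then contracting the three components would produce a $K_{2,3}$-minor. So Lemma~\ref{lem:obstruction} applies to $G$ itself.
\end{proof}

A complete graph with any set of loops satisfies the odd cycle condition. We therefore obtain the following, which covers all triangular cacti.

\begin{cor}\label{cor:complete-blocks}
If every block of a connected graph $G$ is complete, then $\kk[G]$ is Cohen--Macaulay.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
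\section{Serre's conditions and twin vertices}\label{section:twins}

This section contains the proof of Theorem~\ref{thm:serre}. We first show that duplicating a vertex can damage the Cohen--Macaulay property only slightly, and only on a specific closed set. The new edge ring is a Rees algebra of the old one, and the comparison of two exact sequences below is the usual one for Rees algebras (compare~\cite{TI}).

\begin{prop}\label{prop:twin}
Let $F$ be a connected non-bipartite graph such that $\kk[F]$ is Cohen--Macaulay. Let $G$ be obtained from $F$ by adding a vertex $u'$ with the same neighbors as a given vertex $u$. Let $\qq$ be the ideal of $R:=\kk[G]$ generated by the edges at $u$ and $u'$. Then the following hold for every prime $\pp$ of $R$.
\begin{itemize}
\item[(i)] $\depth R_{\pp}\geq \hgt\pp-1$.
\item[(ii)] If $\qq\not\subseteq\pp$, then $R_{\pp}$ is Cohen--Macaulay.
\end{itemize}
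\end{prop}
\begin{proof}
Put $n:=|V(G)|=\dim R$. Let $J$ and $J'$ be the ideals generated by the edges at $u$ and at $u'$ respectively. Both $R/J$ and $R/J'$ are isomorphic to $\kk[F]$, so they have depth $n-1$. For $i\leq n-2$, the long exact sequences of local cohomology therefore give degree preserving isomorphisms
\begin{equation*}
H^i_{\mm}(J)\cong H^i_{\mm}(R)\cong H^i_{\mm}(J').
\end{equation*}
On the other hand, multiplication by $x_{u'}/x_u$ carries the generators of $J$ to those of $J'$, so it is an isomorphism $J\to J'$ of $R$-modules. Its degree is the difference $e_{u'}-e_u$ of two unit vectors. We conclude that
\begin{equation*}
H^i_{\mm}(R)_b\cong H^i_{\mm}(R)_{b+j(e_{u'}-e_u)}
\end{equation*}
for all $b$, all $j\geq 0$ and all $i\leq n-2$. By (F3), the right-hand side vanishes for large $j$. Hence $\depth R\geq n-1$, and (i) follows from (F2).

For (ii), we may assume by symmetry that some edge $f=x_ux_w$ is not in $\pp$. Then $x_{u'}/x_u=x_{u'}x_w/f$ belongs to $R[f^{-1}]$, and
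\begin{equation*}
R[f^{-1}]=\kk[F][f^{-1}][x_{u'}/x_u].
\end{equation*}
This is a polynomial ring in one variable over a Cohen--Macaulay ring, and $R_{\pp}$ is one of its localizations.
\end{proof}

\begin{defn}\label{defn:Gr}
For $r\geq 2$, take the complete bipartite graph $K_{2,2r}$ with sides
\begin{equation*}
\{u,u'\}\quad\textrm{and}\quad\{v_1,\ldots,v_{r-1},w_1,\ldots,w_{r+1}\}.
\end{equation*}
The graph $G_r$ is obtained from it by attaching, for each $1\leq i\leq r+1$, a triangle $T_i$ formed by $w_i$ and two new vertices.
\end{defn}

The graph $G_r$ is connected and planar, and it has $4r+4$ vertices. We will detect the failure of the Cohen--Macaulay property in a direct summand of a localization of $\kk[G_r]$. For an integer $c\geq 0$, let $N_c$ be the $\kk$-span of the monomials
\begin{equation*}
x_u^{j}x_{u'}^{j'}x_{v_1}^{\tau_1}\cdots x_{v_{r-1}}^{\tau_{r-1}}
\quad\textrm{with}\quad
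j+j'-(\tau_1+\cdots+\tau_{r-1})\in\{c,c+2,c+4,\ldots\},
\end{equation*}
all exponents being nonnegative. Then $N_0$ is the domain of dimension $r+1$ generated by $x_u^2$, $x_ux_{u'}$, $x_{u'}^2$ and the monomials $x_ux_{v_i}$ and $x_{u'}x_{v_i}$. Moreover, $N_c$ is the torsion-free $N_0$-module generated by the monomials of degree $c$ in $x_u$ and $x_{u'}$.

\begin{lem}\label{lem:hilbert}
The $N_0$-module $N_{r+1}$ is not Cohen--Macaulay.
\end{lem}
\begin{proof}
We grade by $j+j'$, which makes $N_0$ a positively graded $\kk$-algebra. In degree $s$, the module $N_{r+1}$ has dimension $(s+1)a_s$, where $a_s$ counts the admissible vectors $\tau$. Thus
\begin{equation*}
\sum_{s\geq 0}a_sq^s=\frac{q^{r+1}}{(1-q)^{r-1}(1-q^2)},
\end{equation*}
and the Hilbert series of $N_{r+1}$ is
\begin{equation*}
h(q)=\frac{d}{dq}\left(\frac{q^{r+2}}{(1-q)^{r-1}(1-q^2)}\right)
=\frac{q^{r+1}\big((r+2)+(r-1)q-q^2\big)}{(1-q)^{r-1}(1-q^2)^2}.
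\end{equation*}
Choose a homogeneous system of parameters of $N_0$, of degrees $d_1,\ldots,d_{r+1}$. If $N_{r+1}$ were Cohen--Macaulay, this system would be a regular sequence on it. Then $h(q)\prod_{i=1}^{r+1}(1-q^{d_i})$ would be the Hilbert series of a module of finite length, that is, a polynomial with nonnegative coefficients. But this product of $r+1$ factors and the denominator of $h(q)$ both have leading coefficient $(-1)^{r+1}$. So the polynomial would have leading coefficient $-1$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:serre}}]
Set $R:=\kk[G_r]$. The blocks of $F:=G_r-u'$ are edges and triangles, so $\kk[F]$ is Cohen--Macaulay by Corollary~\ref{cor:complete-blocks}, and Proposition~\ref{prop:twin} applies. The ring $R/\qq$ is the edge ring of $r+1$ disjoint triangles. Hence $\qq$ is a prime of height $(4r+4)-3(r+1)=r+1$.

If $\qq\not\subseteq\pp$, then $R_{\pp}$ is Cohen--Macaulay. If $\qq\subseteq\pp$, then $\depth R_{\pp}\geq\hgt\pp-1\geq r$. So $R$ satisfies $(S_r)$.

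To see that $(S_{r+1})$ fails, it is enough to show that $R_{\qq}$ is not Cohen--Macaulay. Let $L$ be obtained from $R$ by inverting the edges of all the triangles. These edges and their inverses generate a Laurent polynomial ring $U$, spanned by the Laurent monomials in the variables of the triangles that have even degree on each $T_i$. In particular, each $x_{w_i}^2$ is a unit of $U$. Up to a monomial of $U$, the monomials of $L$ are exactly the products
\begin{equation*}
x_u^jx_{u'}^{j'}\prod_{i=1}^{r-1}x_{v_i}^{\tau_i}\prod_{i=1}^{r+1}x_{w_i}^{\alpha_i}
\quad\textrm{with}\quad j+j'=\sum_i\tau_i+\sum_i\alpha_i
\end{equation*}
and nonnegative exponents.

We grade $L$ by $(\ZZ/2)^{r+1}$, recording the parity of the degree on each triangle. By the description above, the components of degrees $(0,\ldots,0)$ and $(1,\ldots,1)$ are
\begin{equation*}
L_0=N_0\otimes_{\kk}U\quad\textrm{and}\quad
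L_1=x_{w_1}\cdots x_{w_{r+1}}\,(N_{r+1}\otimes_{\kk}U).
\end{equation*}
The square of every monomial of $L$ lies in $L_0$, so $L_0\subseteq L$ is a finite extension of affine domains. If $L$ were a Cohen--Macaulay ring, it would be a maximal Cohen--Macaulay $L_0$-module, and so would its direct summand $L_1$. Since $N_0\to L_0$ is faithfully flat, $N_{r+1}$ would then be a Cohen--Macaulay $N_0$-module, contrary to Lemma~\ref{lem:hilbert}.

Therefore the monomial ideal $\fa$ of (F2) lies in a prime that contains no edge of a triangle. Every monomial of $R$ outside $\qq$ is a product of such edges, and so does not belong to $\fa$. Hence $\fa\subseteq\qq$, which means that $R_{\qq}$ is not Cohen--Macaulay.
\end{proof}

The graphs $G_r$ fail the block condition, since $w_1$ and $w_2$ are non-adjacent vertices of the block $K_{2,2r}$ and both receive loops. So $(S_2)$ is not inherited by induced subgraphs, and the restriction on minors cannot be dropped from Corollary~\ref{cor:outerplanar}.

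%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The depth of edge rings}\label{section:depth}

In this section we show that, up to an additive constant, the depth of the independence complex of any bipartite graph is the depth of an edge ring. Theorem~\ref{thm:char} will follow from a suitable choice of the bipartite graph.

\begin{defn}
Let $H$ be a bipartite graph with sides $A$ and $B$ and with at least one edge. The graph $\Gamma(H)$ is obtained from $H$ by adding two disjoint triangles $ss's''$ and $tt't''$ on new vertices, and joining $s$ to every vertex of $A$ and $t$ to every vertex of $B$.
\end{defn}

\begin{thm}\label{thm:depth}
Over any field, $\depth\kk[\Gamma(H)]=\depth\kk[\Ind(H)]+7$.
\end{thm}
\begin{proof}
Put $R:=\kk[\Gamma(H)]$ and $n:=|V(H)|+6=\dim R$. The graph $\Gamma(H)$ is connected, and its subgraph induced on $A\cup B\cup\{s,t\}$ is bipartite. So the two triangles are its only odd cycles, and they are not joined. Let $z$ be the product of their six variables. Since $z^2\in R$, Theorem~\ref{thm:normal} shows that the normalization of $R$ is $\overline{R}=R+Rz$. Thus, up to a shift in degree,
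\begin{equation*}
\overline{R}/R\cong R/I,\quad\textrm{where}\quad I:=\{f\in R\colon fz\in R\}.
\end{equation*}

We claim that a monomial $f\in R$ lies in $I$ if and only if the vertices of $H$ whose variables divide $f$ do not form an independent set. For an edge $ab$ of $H$ with $a\in A$ and $b\in B$, we have
\begin{align*}
(x_ax_b)z&=(x_sx_a)(x_tx_b)(x_{s'}x_{s''})(x_{t'}x_{t''}),\\
(x_sx_a)(x_tx_b)z&=(x_ax_b)(x_sx_{s'})(x_sx_{s''})(x_tx_{t'})(x_tx_{t''}).
\end{align*}
If $x_a$ and $x_b$ both divide $f$, then a factorization of $f$ into edges uses either an edge of $H$ or both $sa$ and $tb$. In each case $f\in I$. Conversely, suppose that the vertices of $H$ occurring in $f$ are independent and that $fz\in R$. Then no factorization of $f$ or $fz$ uses an edge of $H$, so both monomials have even degree on $A\cup\{s,s',s''\}$. This is impossible, as $z$ has degree three there. The claim follows.

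The graph $\Gamma(H)-E(H)$ has $n$ vertices, $n$ edges and no bipartite component, so its edge ring $P$ is a polynomial ring on its edges. Six of these lie in the triangles, and the others correspond to the vertices of $H$. By the claim, the map $P\to R/I$ is onto and its kernel is the Stanley--Reisner ideal of $\Ind(H)$. Hence $R/I$ is a polynomial ring in six variables over $\kk[\Ind(H)]$, and
\begin{equation*}
\depth\overline{R}/R=\depth\kk[\Ind(H)]+6\leq n-1,
\end{equation*}
where the inequality holds because $H$ has an edge. Finally, $\overline{R}$ has depth $n$ as an $R$-module by Theorem~\ref{thm:normal}. The sequence $0\to R\to\overline{R}\to\overline{R}/R\to 0$ therefore gives $\depth R=\depth\overline{R}/R+1$.
\end{proof}

Dalili and Kummini~\cite{DK} use the non-incidence graph between the vertices and the facets of a complex to obtain bipartite edge ideals whose Betti numbers depend on the field. We apply the same construction and compute the depth.

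\begin{lem}\label{lem:nonincidence}
Let $K$ be a connected pure $2$-dimensional simplicial complex with connected vertex links, in which every edge lies in at least two triangles. Let $A$ be its set of vertices and $B$ its set of triangles, and let $H$ be the bipartite graph in which $a\in A$ is adjacent to $T\in B$ whenever $a\notin T$. Then $\depth\kk[\Ind(H)]$ equals $4$ if $H_1(K;\kk)=0$, and it equals $3$ otherwise.
\end{lem}
\begin{proof}
The hypotheses imply that every vertex lies in at least three triangles and that $|A|,|B|\geq 4$. A face of $\Ind(H)$ has the form $\sigma=S\cup\mathcal{T}$, where $S\subseteq A$, $\mathcal{T}\subseteq B$ and $S\subseteq T$ for all $T\in\mathcal{T}$. Its link is $\Ind(H[A'\cup B'])$, where
\begin{align*}
A'&:=\{a\in A\setminus S\colon a\in T\ \textrm{for all}\ T\in\mathcal{T}\},\\
B'&:=\{T\in B\setminus\mathcal{T}\colon S\subseteq T\}.
\end{align*}
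If exactly one of $A'$ and $B'$ is empty, the link is a nonempty simplex. If neither is empty, then by Theorem~\ref{thm:suspension} the link is homotopy equivalent to the suspension of the complex $K_{\sigma}$ generated by the sets $T\cap A'$ with $T\in B'$.

A maximal face other than $A$ and $B$ consists of a nonempty face of $K$ and all triangles containing it. Such a set has at least four elements, and exactly four when the face is a triangle. Hence the depth is at most $4$, and every face with at most three elements has a link with at least one vertex.

Suppose that $|\sigma|=2$ and that $A'$ and $B'$ are nonempty. If $\mathcal{T}=\emptyset$, then the third vertex of any triangle of $B'$ lies in $A'$. Otherwise, for $a\in A'$, the face $S\cup\{a\}$ of $K$ has $3-|\mathcal{T}|$ vertices, so it lies in more than $|\mathcal{T}|$ triangles, one of which belongs to $B'$. In both cases $K_{\sigma}$ has a vertex. So every face with two elements has a connected link.

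If $|\sigma|=1$, then $K_{\sigma}$ is a vertex link of $K$ or the boundary of a triangle. It is connected, so the link of $\sigma$ has no reduced homology in degrees at most one.

Finally, for $\sigma=\emptyset$ we get the suspension of $K$. It has no reduced homology in degrees at most one, and its homology in degree two is $H_1(K;\kk)$. The lemma now follows from Theorem~\ref{thm:hochster}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:char}}]
Let $K$ be a triangulation of the space obtained by attaching a disk to a circle along the $m$-fold covering map. Every edge of $K$ lies in two or in $m$ triangles. Every vertex link is a cycle or a union of $m$ paths with the same two ends. So Lemma~\ref{lem:nonincidence} applies to $K$. Since $H_1(K;\ZZ)\cong\ZZ/m$, the group $H_1(K;\kk)$ is nonzero exactly when $\chr\kk$ is a prime dividing $m$. By Theorem~\ref{thm:depth}, the graph $G:=\Gamma(H)$ has the required depths.
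\end{proof}

For $m=2$, the triangulation of the projective plane with six vertices and ten triangles yields a graph on $22$ vertices. The rings in Theorem~\ref{thm:char} are not Cohen--Macaulay over any field, while the conditions of Theorem~\ref{thm:hereditary} do not depend on the field. We do not know whether the Cohen--Macaulay property of a single edge ring can depend on it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Ba} J.~A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. \textbf{241} (2013), 33--57.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{DK} K.~Dalili and M.~Kummini, \emph{Dependence of Betti numbers on characteristic}, Comm. Algebra \textbf{42} (2014), 563--570.

\bibitem{DS} R.~Dinu and N.~Shibu Deepthi, \emph{On the $(S_2)$-condition of edge rings for cactus graphs}, preprint.

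\bibitem{EKS} A.~Engstr\"om, T.~Kahle and S.~Sullivant, \emph{Multigraded commutative algebra of graph decompositions}, J. Algebraic Combin. \textbf{39} (2014), 335--372.

\bibitem{HKO} H.~T. H\`a, S.~Kara and A.~O'Keefe, \emph{Algebraic properties of toric rings of graphs}, Comm. Algebra \textbf{47} (2019), 1--16.

\bibitem{Ha} M.~Hashimoto, \emph{Determinantal ideals without minimal free resolutions}, Nagoya Math. J. \textbf{118} (1990), 203--216.

\bibitem{HHKO} T.~Hibi, A.~Higashitani, K.~Kimura and A.~B. O'Keefe, \emph{Depth of edge rings arising from finite graphs}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3807--3813.

\bibitem{HK} A.~Higashitani and K.~Kimura, \emph{A necessary condition for an edge ring to satisfy Serre's condition $(S_2)$}, Adv. Stud. Pure Math. \textbf{77} (2018), 121--128.

\bibitem{Ho} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

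\bibitem{Jo} J.~Jonsson, \emph{On the topology of independence complexes of triangle-free graphs}, preprint.

\bibitem{OH} H.~Ohsugi and T.~Hibi, \emph{Normal polytopes arising from finite graphs}, J. Algebra \textbf{207} (1998), 409--426.

\bibitem{SD} N.~Shibu Deepthi, \emph{Non-normal edge rings satisfying $(S_2)$-condition}, Acta Math. Vietnam. (2024).

\bibitem{SVV} A.~Simis, W.~V. Vasconcelos and R.~H. Villarreal, \emph{The integral closure of subrings associated to graphs}, J. Algebra \textbf{199} (1998), 281--289.

\bibitem{TH} N.~V. Trung and L.~T. Hoa, \emph{Affine semigroups and Cohen--Macaulay rings generated by monomials}, Trans. Amer. Math. Soc. \textbf{298} (1986), 145--167.

\bibitem{TI} N.~V. Trung and S.~Ikeda, \emph{When is the Rees algebra Cohen--Macaulay?}, Comm. Algebra \textbf{17} (1989), 2893--2922.

\end{thebibliography}

\end{document}
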